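\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\def\qed{\hfill$\square$\medskip}
\def\pf{\noindent{\bf Proof}. }
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\CP{\mathbb{C}P^2}
\def\Map{\mathrm{Map}}
\def\Hom{\mathrm{Hom}}
\def\ol{\overline}
\begin{document}

\title{State-sums, finite groups, and the profinite homotopy type of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mackaay defined state-sum invariants of closed oriented 4-manifolds using a finite group $G$ and a finite abelian group $H$, related them to pairs of Postnikov invariants, and asked how strong they are. We show that the state-sums of all such pairs form a complete invariant of the oriented profinite homotopy type, and that groups $H$ of order at most two suffice. We also determine exactly which closed oriented 4-manifolds can be distinguished by semisimple TQFT's, which Reutter and Schommer-Pries had done for finite fundamental groups. Neither result needs an assumption on the fundamental group. Finally, we disprove Mackaay's conjecture that every pair of Postnikov invariants comes from a semi-weak monoidal 2-category.
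\end{abstract}

\section{Introduction}

In \cite{Ma} Mackaay constructed state-sums for closed oriented PL 4-manifolds from a finite group $G$, a finite abelian group $H$, and a semi-weak monoidal structure on a 2-category $\N(G,H,R)$. His main theorem says that they do not depend on the triangulation. He observed that such a structure determines two Postnikov invariants, $\alpha\in H^3(BG;H)$ and $\beta\in H^4(W(\alpha);R^*)$, where $W(\alpha)$ is the 2-type defined by $\alpha$. He also observed that any such pair gives an invariant, and conjectured that all pairs come from semi-weak structures. His paper ends with the question of how strong the invariants are. We take $R=\C$ throughout. Let us first recall what has been learned since.

Faria Martins and Porter~\cite{FMP} extended the state-sums to all finite crossed modules and proved a homotopy-theoretic formula for them. This places them among the invariants that Quinn~\cite{Qu} attached to spaces with finite total homotopy. For trivial $G$ and cyclic $H$ they are evaluated in \cite{Br}. Reutter~\cite{Re} showed that stably diffeomorphic 4-manifolds with the same Euler characteristic cannot be distinguished by any semisimple TQFT. This class contains all unitary and all once-extended theories. Reutter and Schommer-Pries~\cite{RS} proved the converse for 4-manifolds with finite fundamental group, and asked whether their finiteness assumption can be weakened. They also gave a 4-manifold with infinite fundamental group which a certain family of gauge theories cannot tell from $S^4$. Their converse uses theories which are not homotopy invariant, so it does not answer Mackaay's question even for finite fundamental groups.

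Our main result, Theorem~\ref{main}, replaces invariance by a classification:
\begin{quote}
{\it Two closed connected oriented 4-manifolds have the same state-sums for all pairs $(\alpha,\beta)$ if and only if their profinite completions are homotopy equivalent, preserving the orientation. It is enough to use groups $H$ of order at most two.}
\end{quote}
So these state-sums are as strong as all of Quinn's invariants together. The theorem also describes the equivalence relation by explicit bordism invariants.

The paper is organized as follows. In Section~\ref{Z} we recall the state-sums, and in Section~\ref{O} we introduce the bordism invariants.

In Section~\ref{T} we prove our second result, Theorem~\ref{tqft}. {\it Two closed connected oriented 4-manifolds are indistinguishable by semisimple TQFT's if and only if they have the same Euler characteristic and the same bordism classes over all finite quotients of the fundamental groups of their frame bundles.} This settles the question of \cite{RS} for oriented 4-manifolds. The new point is that, for a given theory, surgery on a circle in a suitable subgroup of finite index has the same effect as adding $S^2\times S^2$. For related ideas in other dimensions see \cite{Fu,GRW}.

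In Section~\ref{B} we find which bordism invariants the state-sums with $\#H\leq 2$ detect. This is a form of the bosonization of Gaiotto and Kapustin~\cite{GK}; the special role of $H=\Z/2$ was argued on physical grounds in \cite{ZLW}. In Section~\ref{L} we prove that Quinn's invariants do not detect the remaining ones. Here we rely on work of Davis~\cite{Da} and of Kasprowski, Nicholson and Vesel\'a~\cite{KNV}. Section~\ref{H} contains the main theorem.

In Section~\ref{P} we disprove Mackaay's conjecture. There are two 4-manifolds which no semi-weak structure distinguishes, although a pair $(\alpha,\beta)$ does. So it is necessary to allow all pairs in the main theorem. The semi-weak structures do suffice for manifolds without a finite spin cover (Corollary~\ref{nonspin}).

\section{The state-sums}
\label{Z}

From now on $M$ and $N$ are closed, connected, oriented, smooth (equivalently PL) 4-manifolds. We write $\chi$ for the Euler characteristic, $\sigma$ for the signature, and
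$$M[j]=M\,\#\,j(S^2\times S^2).$$

Let $G$ be a finite group, $H$ a finite abelian group written additively, and $\alpha$ a normalized 3-cocycle on $G$ with values in the trivial module $H$. A {\it labelling} of an ordered simplicial complex assigns $g_{ij}\in G$ to the edges and $h_{ijk}\in H$ to the triangles, subject to
$$g_{ik}=g_{jk}g_{ij},\qquad h_{jkl}-h_{ikl}+h_{ijl}-h_{ijk}=\alpha(g_{kl},g_{jk},g_{ij}).$$
The labellings of the standard simplices form a simplicial set $W(\alpha)$. It is the principal $K(H,2)$-fibration over $BG$ classified by $\alpha$.

\begin{definition}
Let $\beta$ be a 4-cocycle on $W(\alpha)$ with values in $\C^*$. For an ordered triangulation of $M$ with $v_0$ vertices and $v_1$ edges, put
$$Z_{\alpha,\beta}(M)=(\#G)^{-v_0}(\#H)^{v_0-v_1}\sum_{\ell}\prod_{S}\beta(S,\ell)^{\epsilon(S)}.$$
Here $\ell$ runs over the labellings, $S$ over the 4-simplices, and $\epsilon(S)=\pm1$ compares the orientation of $S$ with that of $M$.
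\end{definition}
The weight which a semi-weak structure gives to a 4-simplex is such a cocycle, with $\alpha$ equal to the 0-associator $\alpha^0$ \cite[Sect.~5]{Ma}. We call the resulting invariants the {\it semi-weak state-sums}.

A space is {\it $\pi$-finite} if it has finitely many components and finitely many non-trivial homotopy groups, all finite. For a connected $\pi$-finite space $X$ and $\beta\in H^4(X;\C^*)$, Quinn's invariant is
$$Z_{X,\beta}(M)=\sum_{[f]\in[M,X]}\langle\beta,f_*[M]\rangle\prod_{i\geq1}\#\pi_i(\Map(M,X),f)^{(-1)^i}.$$
This makes sense for any finite complex with a 4-dimensional homology class. Such weighted sums can be computed fibrewise along any map of $\pi$-finite spaces; we refer to this as Fubini's theorem \cite[Sect.~2.1]{RS}. As in \cite{FMP}, we have
\begin{equation}
\label{sum}
Z_{\alpha,\beta}(M)=\frac{\#H^0(M;H)}{\#G\cdot\#H^1(M;H)}\sum_{r\colon\pi_1M\to G}\ \sum_{f}\langle\beta,f_*[M]\rangle=Z_{W(\alpha),\beta}(M).
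\end{equation}
Here $f$ runs over the vertical homotopy classes of lifts of $r\colon M\to BG$ to $W(\alpha)$. There are none if $r^*\alpha\neq0$, and otherwise they form an $H^2(M;H)$-torsor. The first equality holds because each $r$ comes from $(\#G)^{v_0-1}$ labellings of the edges, and the number of 2-coboundaries is $(\#H)^{v_1-v_0}\#H^0(M;H)/\#H^1(M;H)$. The second is Fubini's theorem.

The {\it profinite completion} $\widehat M$ is the pro-object in $\pi$-finite spaces for which $\Map(\widehat M,X)=\Map(M,X)$ for all $\pi$-finite $X$; see \cite{AM} and \cite[App.~E]{Lu}. Its fundamental group is the profinite completion of $\pi_1M$. Its cohomology with finite local coefficients is that of $M$. A map between completions is an equivalence if it induces isomorphisms on the fundamental group and on all these cohomology groups \cite[Thm.~4.3]{AM}.

\begin{definition}
A map $\phi\colon\widehat M\to\widehat N$ has {\rm degree one} if $\langle\phi^*u,[M]\rangle=\langle u,[N]\rangle$ for all $n$ and all $u\in H^4(N;\Z/n)$. We say that $M$ and $N$ have the same {\rm oriented profinite homotopy type} if there is an equivalence $\widehat M\to\widehat N$ of degree one.
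\end{definition}

\section{$\Omega_4(Q,z)$}
\label{O}

Let $\Lambda(M)$ be the fundamental group of the oriented frame bundle of $M$. It is finitely generated. The non-trivial loop in $SO(4)$ gives a central element $z_M$ with $z_M^2=1$, and $\Lambda(M)/\langle z_M\rangle=\pi_1M$. We use the same notation for manifolds with boundary.

By a {\it pair} $(Q,z)$ we mean a finite group $Q$ with a central element $z$ such that $z^2=1$. A {\it $(Q,z)$-structure} on $M$ is a homomorphism $\rho\colon\Lambda(M)\to Q$ with $\rho(z_M)=z$. Up to conjugation, this is a lift of the structure group of the stable tangent bundle to $(Spin\times Q)/\langle(-1,z)\rangle$. Let $\Omega_4(Q,z)$ be the corresponding bordism group. We define a subgroup $F(Q,z)$ of it.

If $z=1$, then $\Omega_4(Q,z)=\Z\oplus H_4(Q;\Z)$, by the signature and the image of the fundamental class. We let $F(Q,z)$ be generated by $8[\CP]$.

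If $z\neq1$, put $G=Q/\langle z\rangle$ and let $w\in H^2(G;\Z/2)$ classify the extension $Q$. A structure $\rho$ induces $\bar\rho\colon\pi_1M\to G$. A homomorphism $r\colon\pi_1M\to G$ arises in this way if and only if $r^*w=w_2(M)$, and the structures inducing it then form an $H^1(M;\Z/2)$-torsor. For a space $T$ over $BG$, let $\Omega_4^w(T)$ be the bordism group of triples $(M,\rho,f)$, where $f\colon M\to T$ lifts $\bar\rho$. So $\Omega_4^w(BG)=\Omega_4(Q,z)$. There is a natural spectral sequence with $E^2_{p,q}=H_p(T;\Omega_q^{spin})$ converging to $\Omega^w_*(T)$ \cite[Sect.~3.1]{Te}. Let $F_p\subset\Omega_4^w(T)$ be the part coming from the $p$-skeleton of $T$. Then $F_3$ is the kernel of the map $f_*[M]$ to $H_4(T;\Z)$, and $F_3/F_2$ is a subquotient of $H_3(T;\Z/2)$. We let $F(Q,z)=F_2\subset\Omega_4^w(BG)$.

\begin{definition}
Let $E_M(Q,z)\subset\Omega_4(Q,z)$ be the set of classes $[M,\rho]$ of surjective structures $\rho$. We call $M$ and $N$ {\rm finitely bordant} if $\chi(M)=\chi(N)$ and $E_M(Q,z)=E_N(Q,z)$ for all pairs. We call them {\rm finitely bordant modulo $F$} if $\chi(M)=\chi(N)$ and these two sets have the same image in $\Omega_4(Q,z)/F(Q,z)$ for all pairs.
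\end{definition}

For a character $\omega\colon\Omega_4(Q,z)\to\C^*$, put
$$D_\omega(M)=\frac1{\#Q}\sum_\rho\omega[M,\rho],$$
where the sum is over all $(Q,z)$-structures. The next lemma is a simple case of the counting method of Lov\'asz, used in this context in \cite{RS}.

\begin{lemma}
\label{count}
Suppose that $\chi(M)=\chi(N)$. If $D_\omega(M)=D_\omega(N)$ for all pairs and all $\omega$, then $M$ and $N$ are finitely bordant. If this holds for all $\omega$ which are trivial on $F(Q,z)$, then they are finitely bordant modulo $F$.
\end{lemma}
\pf By Fourier inversion, the $D_\omega$ determine the number of structures in each class of $\Omega_4(Q,z)$, respectively in each class modulo $F(Q,z)$. Each structure maps onto a unique subgroup $Q'\ni z$, and $F(Q',z)$ maps into $F(Q,z)$. By induction on $\#Q$, the number of surjective structures in each class is determined too.
\qed

A framed circle in a connected oriented 4-manifold $V$ gives a loop of frames, consisting of the unit tangent followed by the normal frame. We define its {\it class} to be this loop multiplied by $z_V$; it is a conjugacy class in $\Lambda(V)$. With this convention, surgery on a circle of class $1$ gives $V\#(S^2\times S^2)$. We need the following standard facts.
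\begin{enumerate}
\item[(S1)] Every conjugacy class occurs, and a framed link is determined up to isotopy by the classes of its components. This is because homotopies of 1-manifolds in a 4-manifold can be perturbed to isotopies.
\item[(S2)] Surgery on a circle of class $\gamma$ divides $\Lambda(V)$ by the normal closure of $\gamma$, by van Kampen's theorem. A structure $\rho$ with $\rho(\gamma)=1$ extends over the trace of the surgery.
\end{enumerate}

Call $\rho$ {\it exact} if it is an isomorphism $\Lambda(M)\to Q$. An exact structure is a normal 1-smoothing in the sense of Kreck. So for $M$ and $N$ with exact $(Q,z)$-structures we have the following two results.
\begin{enumerate}
\item[(K1)] If the bordism classes are equal, then $M[a]$ and $N[b]$ are orientation-preserving diffeomorphic for some $a$ and $b$ \cite[Thm.~C]{Kr}.
\item[(K2)] If $z\neq1$ and the classes differ by an element of $F(Q,z)$, then there is a 2-connected degree one normal map $N[a]\to M$ for some $a$ \cite[Thm.~A(v) and the remark after it]{KNV}.
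\end{enumerate}

\begin{lemma}
\label{reduce}
Let $M$ and $N$ be finitely bordant (modulo $F$), and let $U_M\subset\Lambda(M)$ and $U_N\subset\Lambda(N)$ be normal subgroups of finite index. Then there are a number $k$ and a pair $(Q,z)$ with the following property. Surgery on $k$ suitable circles with classes in $U_M$, and on $k$ with classes in $U_N$, gives manifolds $M_1$ and $N_1$ with exact $(Q,z)$-structures whose bordism classes are equal (modulo $F(Q,z)$).
\end{lemma}
\pf Let $n$ be at least the index of $U_M$ and that of $U_N$. Let $Q_M$ be the quotient of $\Lambda(M)$ by the intersection of all subgroups of index at most $n$, and define $Q_N$ likewise. These groups are finite. Take $Q=Q_M$, and let $\rho$ be the projection. By assumption there is a surjective structure $\rho'\colon\Lambda(N)\to Q$ with the same class (modulo $F$). The subgroups of $Q$ of index at most $n$ intersect trivially, so $\rho'$ factors through $Q_N$. Hence $\#Q_M\leq\#Q_N$. By symmetry equality holds, so $\rho'$ induces an isomorphism $Q_N\to Q$.

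Thus $\ker\rho\subset U_M$ and $\ker\rho'\subset U_N$. Both kernels are finitely generated. Choose $k$ generators for each, do surgery on them, and apply (S2).
\qed

\section{Stable TQFT's}
\label{T}

A TQFT is a symmetric monoidal functor $Z$ from the oriented 4-dimensional bordism category to complex vector spaces or super vector spaces. Its state spaces are finite dimensional. The commutative Frobenius algebra $Z(S^3)$ acts on $Z(\Sigma)$ for each connected 3-manifold $\Sigma$. Let $s\in Z(S^3)$ be the vector of the punctured $S^2\times S^2$.

\begin{definition}
$Z$ is {\rm stable} if $s$ is invertible.
\end{definition}

Following \cite{Re,RS}, $Z$ is {\it semisimple} if the algebras $Z(S^3)$ and $Z(S^2\times S^1)$ are semisimple. It is shown there that such a theory is stable. Let us recall the reason. The vector $\nu=Z(S^2\times D^2)$ arises from the unit $D^3\times S^1$ by surgery on its core. In $\nu^2$ we do surgery on two parallel circles, and the second has class $1$ after the first surgery. So $\nu^2=s\nu$. If $sp=0$ for a primitive idempotent $p\in Z(S^3)$, then $(p\nu)^2=0$, so $p\nu=0$. Gluing in $D^3\times S^1$ shows that the Frobenius form vanishes on $p$, which is impossible.

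The invariants $Z_{X,\beta}$ and $D_\omega$ are partition functions of finite path integral theories, and these theories are semisimple \cite{RS}. The invertible theory with partition function $2^\chi$ is semisimple too.

For a stable theory we can cancel $S^2\times S^2$:
\begin{equation}
\label{cancel}
Z(M[j])=Z(N[j])\ \mbox{ for all large } j\quad\Longrightarrow\quad Z(M)=Z(N).
\end{equation}
Indeed, $Z(M[j])$ is the value on $s^j$ of a linear functional given by $M$. Since $s^{-1}$ is a polynomial in $s$, the unit is a linear combination of arbitrarily high powers of $s$.

\begin{proposition}
\label{deep}
Let $Z$ be stable. Then $\Lambda(M)$ has a normal subgroup $U$ of finite index with the following property. If $M_1$ is obtained from $M$ by surgery on any number $k$ of circles with classes in $U$, then $Z(M_1[j])=Z(M[j+k])$ for all $j\geq0$.
\end{proposition}
\pf Embed in $M$ a bouquet of circles $x_1,\ldots,x_g,t$ such that the $x_i$ generate $\pi_1M$ and $t$ is null-homotopic. Let $V$ be a regular neighbourhood of it, $\Sigma=\partial V$, and $C=\Sigma\times[0,1]$ a collar. Then $\pi_1C$ is the free group $\Phi$ on $x_1,\ldots,x_g,t$, and $P=\Lambda(C)$ is an extension of $\Phi$ by $\Z/2$. The map $P\to\Lambda(M)$ is onto. Its kernel $R$ contains a lift of $t$.

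For $\gamma\in P$, let $L_\gamma$ be the operator on $Z(\Sigma)$ of the bordism obtained from $C$ by surgery on a circle of class $\gamma$. By (S1) it depends only on the conjugacy class of $\gamma$, and all these operators commute. The operator $S=L_1$ is the action of $s$, so it is invertible. After surgery on $\delta$, the classes $\gamma$ and $\gamma\delta$ are equal by (S2). Hence $L_\gamma L_\delta=L_{\gamma\delta}L_\delta$. The operators $e_\gamma=S^{-1}L_\gamma$ therefore satisfy
$$e_1=1,\qquad e_\gamma e_\delta=e_{\gamma\delta}e_\delta.$$
In particular they are commuting idempotents. So $Z(\Sigma)$ is a finite direct sum of joint eigenspaces. On each of these the set $J=\{\gamma : e_\gamma=1\}$ is a normal subgroup of $P$, by the relations above, and $e_\gamma=0$ for $\gamma\notin J$. Let $\mathcal J$ be the finite set of subgroups which occur, and $p_J$ the projection onto the eigenspace of $J$. The $p_J$ and $S^{-1}$ lie in the algebra $\mathcal A$ generated by $S$ and the $L_\gamma$.

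We claim that every $J\in\mathcal J$ with $J\supset R$ has finite index. An orientation-preserving diffeomorphism of $\Sigma$ conjugates $L_\gamma$ into the operator of the image of $\gamma$, so it permutes $\mathcal J$. Let $\Phi_0\subset\Phi$ be generated by the $x_i$. It acts on $\Phi$ by letting $a$ send $t$ to $ta$ and fix each $x_i$. These automorphisms are induced by handle slides of $V$. So $\Phi_0$ permutes the finitely many images $\bar J\subset\Phi$ of the members of $\mathcal J$. If $J\supset R$, then $t\in\bar J$. For $a$ in the stabilizer of $\bar J$ we get $ta\in\bar J$, so $a\in\bar J$. Thus the normal subgroup $\bar J$ contains $t$ and a subgroup of finite index in $\Phi_0$. This proves the claim.

Let $v\in Z(\Sigma)$ be the vector of $V$, and $\lambda$ the functional of the rest of $M$. Surgery on circles $\gamma_1,\ldots,\gamma_k$, placed at different levels of $C$, gives a manifold $M_1$ with
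\begin{equation}
\label{link}
Z(M_1[j])=\lambda(S^{j+k}e_{\gamma_1}\cdots e_{\gamma_k}v).
\end{equation}
A circle $r\in R$ has class $1$ in $M$. By (S1) we get $\lambda(AL_rv)=\lambda(ASv)$ for every monomial $A$ in the generators of $\mathcal A$. Hence $\lambda(Ae_rv)=\lambda(Av)$ for all $A\in\mathcal A$. If $J$ does not contain $R$, choose $r\in R\setminus J$ and replace $A$ by $Ap_J$. This gives $\lambda(Ap_Jv)=0$ for all $A\in\mathcal A$.

So only the eigenspaces with $J\supset R$ contribute to (\ref{link}). Let $U$ be the intersection of the corresponding subgroups $J/R\subset\Lambda(M)$. It has finite index by the claim. By (S1), any link with classes in $U$ can be placed in $C$ as above. All the $e_{\gamma_i}$ then act as $1$ on the contributing eigenspaces, and (\ref{link}) equals $\lambda(S^{j+k}v)=Z(M[j+k])$.
\qed

\begin{theorem}
\label{tqft}
The following are equivalent.
\begin{enumerate}
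\item $Z(M)=Z(N)$ for every stable TQFT.
\item $Z(M)=Z(N)$ for every semisimple TQFT.
\item $M$ and $N$ are finitely bordant.
\end{enumerate}
\end{theorem}
\pf Semisimple theories are stable, so 1 implies 2. By Lemma~\ref{count}, 2 implies 3.

Assume 3 and let $Z$ be stable. Apply Lemma~\ref{reduce} to the subgroups given by Proposition~\ref{deep}. The resulting $M_1$ and $N_1$ have the same Euler characteristic. By (K1), $M_1[j]$ and $N_1[j]$ are diffeomorphic for large $j$. Hence
$$Z(M[j+k])=Z(M_1[j])=Z(N_1[j])=Z(N[j+k]),$$
and (\ref{cancel}) gives $Z(M)=Z(N)$.
\qed

If the fundamental groups are finite, we can take $U_M$ and $U_N$ trivial in Lemma~\ref{reduce}. Condition 3 then says that $M[j]\cong N[j]$ for some $j$, and we recover \cite[Thm.~1.1]{RS}.

For an example with infinite groups, take two finite connected 2-complexes with the same Euler characteristic whose fundamental groups have isomorphic profinite completions. Let $M$ and $N$ be the boundaries of parallelizable 5-dimensional thickenings. Every structure on $M$ or $N$ extends over the thickening, so $M$ and $N$ are finitely bordant. In particular, the homology sphere obtained from the balanced presentation of Higman's group, which has no non-trivial finite quotient, is indistinguishable from $S^4$ by every semisimple TQFT.

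\section{State-sums with $\#H\leq2$}
\label{B}

\begin{proposition}
\label{boson}
Let $z\neq1$ and let $\omega$ be a character of $\Omega_4(Q,z)$ which is trivial on $F(Q,z)$. Then there are $\alpha$ and $\beta$, for $G=Q/\langle z\rangle$ and $H=\Z/2$, such that
$$Z_{\alpha,\beta}(M)=2^{\chi(M)}D_\omega(M)\quad\mbox{for all } M.$$
\end{proposition}
\pf Unless indicated, cohomology has coefficients in $\Z/2$. The restriction of $\omega$ to $F_3$ is a character of a subquotient of $H_3(G;\Z/2)$. Extend it to a character $(-1)^{\langle\alpha,-\rangle}$ of $H_3(G;\Z/2)$, with $\alpha\in H^3(G)$. If $\omega$ is trivial on $F_3$, choose $\alpha=0$. By naturality, for any $T$ over $BG$,
\begin{equation}
\label{sec}
\omega(x)=(-1)^{\langle\alpha,y\rangle}\quad\mbox{if $x\in F_3\subset\Omega_4^w(T)$ is represented by $y\in H_3(T;\Z/2)$}.
\end{equation}

First take $T=M$, and let $a\rho$ be the structure $\rho$ changed by $a\in H^1(M)$. The element $[M,a\rho,\mathrm{id}]-[M,\rho,\mathrm{id}]$ lies in $F_3$. The intersection number of its representative $y$ with a loop is the spin bordism class of the transverse preimage of that loop. This preimage consists of two circles, whose spin structures differ by the value of $a$ on the loop. So $y$ is Poincar\'e dual to $a$, and
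\begin{equation}
\label{change}
\omega[M,a\rho]=\omega[M,\rho]\,(-1)^{\langle a\cup\bar\rho^*\alpha,[M]\rangle}.
\end{equation}

Next take $T=W=W(\alpha)$. Since $\alpha$ vanishes on $W$, (\ref{sec}) shows that $\omega$ is trivial on $F_3\subset\Omega_4^w(W)$. So it factors through a subgroup of $H_4(W;\Z)$. Extending it to the whole group, we get $\beta\in H^4(W;\C^*)$ with
\begin{equation}
\label{beta}
\langle\beta,f_*[M]\rangle=\omega[M,\rho]\quad\mbox{for every lift $f$ of $\bar\rho$}.
\end{equation}

We now determine how $\beta$ behaves under the principal action $m\colon W\times\mathcal K\to W$ of $\mathcal K=K(\Z/2,2)$. The integral homology of $\mathcal K$ in degrees $1,2,3,4$ is $0,\Z/2,0,\Z/4$. By the K\"unneth theorem,
$$m^*\beta=\beta\cdot i^{\,l\mathcal P(b)}(-1)^{u\cup b}$$
for some $l\in\Z/4$ and $u\in H^2(W)$. Here $b$ is the fundamental class of $\mathcal K$ and $\mathcal P$ is the Pontryagin square. By (\ref{beta}), the product of the last two factors evaluates to $1$ for every $(M,\rho,f)$ and every $b\in H^2(M)$. Taking $M=S^2\times S^2$ and $f$ constant gives $l=2\epsilon$, with $\epsilon\in\Z/2$. Wu's formula and Poincar\'e duality then give $f^*(u+\epsilon w)=0$ for all $(M,\rho,f)$. By surgery there is a triple for which $f$ is 2-connected, so $u=\epsilon w$. Thus
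\begin{equation}
\label{law}
m^*\beta=\beta\cdot(-1)^{\epsilon(b\cup b+w\cup b)}.
\end{equation}

We can arrange that $\epsilon=1$. Suppose that $\epsilon=0$. If $\alpha=0$, then $W=BG\times\mathcal K$, and we multiply $\beta$ by $(-1)^{b\cup b+w\cup b}$. This preserves (\ref{beta}) and makes $\epsilon=1$.

If $\alpha\neq0$, we derive a contradiction. The bar spectral sequence of the homotopy quotient $BG$ of $W$ by $\mathcal K$ has $E^1_{p,q}=\widetilde H_q(W_+\wedge\mathcal K^{\wedge p};\Z)$, which is zero for $q<2p$. So the kernel of $H_4(W;\Z)\to H_4(G;\Z)$ is the image of $d^1=m_*-\mathrm{pr}_*$. Since $\epsilon=0$, $\beta$ is trivial on this kernel. Choose $[M,\rho]\in F_3$ with $\omega[M,\rho]=-1$. By surgery we may assume that $\bar\rho$ is an isomorphism. Then every class in $H^1(M)$ comes from $G$, and $\bar\rho_*[M]=0$. So $\bar\rho^*\alpha=0$ by Poincar\'e duality. Hence a lift $f$ exists, and $f_*[M]$ lies in the kernel above. This contradicts (\ref{beta}).

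Now fix any $M$ and $r\colon\pi_1M\to G$. By (\ref{law}) and Wu's formula, the sum over $f$ in (\ref{sum}) is zero unless $r^*\alpha=0$ and $r^*w=w_2(M)$. In that case it is $\#H^2(M)\,\omega[M,\rho]$, for any $\rho$ inducing $r$. By (\ref{change}), the sum of $\omega[M,\rho]$ over all $\rho$ inducing $r$ is zero unless the same two conditions hold. In that case it is $\#H^1(M)\,\omega[M,\rho]$. Therefore
$$Z_{\alpha,\beta}(M)=\frac{2\,\#H^2(M)}{\#G\,(\#H^1(M))^2}\sum_\rho\omega[M,\rho]=2^{\chi(M)}D_\omega(M),$$
because $2^{\chi(M)}=4\,\#H^2(M)/(\#H^1(M))^2$ and $\#Q=2\,\#G$.
\qed

\begin{corollary}
\label{detect}
If $M$ and $N$ have the same state-sums for all $G$, $\alpha$, $\beta$ with $\#H\leq2$, then they are finitely bordant modulo $F$.
\end{corollary}
\pf The untwisted sums for $(G,H)=(\Z/2,0)$ and $(1,\Z/2)$ give the mod~2 Betti numbers, and hence $\chi$. The sum for $G=1$, $H=\Z/2$ and $\beta=i^{\mathcal P(b)}$ is a positive multiple of $e^{2\pi i\sigma/8}$, by Morita's theorem~\cite{Mo}. So $\sigma(M)\equiv\sigma(N)\pmod 8$.

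Let $\omega$ be trivial on $F(Q,z)$. If $z=1$, then $D_\omega$ is a power of $e^{2\pi i\sigma/8}$ times a state-sum with $G=Q$ and $H=0$. If $z\neq1$, we use Proposition~\ref{boson}. In both cases $D_\omega(M)=D_\omega(N)$, and Lemma~\ref{count} applies.
\qed

\section{Surgery obstructions modulo $n$}
\label{L}

In this section $Z=Z_{X,\beta}$ is one of Quinn's invariants, and $\pi=\pi_1M$ is finite. Since $H_4(X;\Z)$ is finite, $\beta$ comes from a map $X\to K(\Z/m,4)$ for some $m$. Let $X'$ be its homotopy fibre. Fix an integer $n\geq2$ which annihilates $\pi_3X'$ and all $\pi_iX$ with $i\geq2$.

Write $M\simeq M^\circ\cup_\phi e^4$, where the punctured manifold $M^\circ$ has the homotopy type of a 3-complex. Let $K$ be a free $\Z\pi$-module with basis $e_1,\ldots,e_r$, and let $Y$ be the wedge of this 3-complex and $r$ two-spheres. Then
$$\pi_2Y=\pi_2M\oplus K,\qquad \pi_3Y=\pi_3M^\circ\oplus\Pi,\qquad \Pi=(\pi_2M\otimes K)\oplus\Gamma(K).$$
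Tensor products are over $\Z$, with the diagonal action. Whitehead's group $\Gamma(K)$ consists of the symmetric tensors in $K\otimes K$. The composite of $e$ with the Hopf map is $e\otimes e$, and the Whitehead product $[e,e']$ is $e\otimes e'+e'\otimes e$. For $\psi\in\Pi$ put
$$Y_\psi=Y\cup_{\phi+\psi}e^4,$$
with the 4-cell as fundamental class. For example, $\psi=\pm e_1\otimes e_1$ gives $M\#(\pm\CP)$, and $\psi=[e_1,e_2]$ gives $M[1]$. Let $I\subset\Z\pi$ be the augmentation ideal.

\begin{lemma}
\label{moves}
$Z(Y_\psi)$ depends only on $\psi$ modulo $I\Pi+n\Pi$. If $u$ is an endomorphism of $K$ which is invertible modulo $n$, then $Z(Y_{u_*\psi})=Z(Y_\psi)$.
\end{lemma}
\pf Let $d$ be a cellular 3-cochain on $M$ with values in $\Pi$. Altering the identity of $Y$ on the 3-cells by $d$ gives a homotopy equivalence, because $\Pi$ has zero Hurewicz image in the universal cover. It sends $\phi+\psi$ to $\phi+\psi+\delta d(e^4)$. By Poincar\'e duality $H^4(M;\Pi)=\Pi/I\Pi$, so $\delta d(e^4)$ can be any element of $I\Pi$. This proves invariance under $I\Pi$.

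By Fubini's theorem, we can compute $Z(Y_\psi)$ by first summing over the extensions to $e^4$ of a fixed $f\colon Y\to X$. Since $\dim Y\leq3$, $f$ lifts to $f'\colon Y\to X'$. The class $\beta$ comes from $H^4(X,X';\Z/m)$, so its value on $Y_\psi$ is the value of this relative class on the 4-cell. Hence the inner sum depends only on $f'_*(\phi+\psi)\in\pi_3X'$. This proves invariance under $n\Pi$.

Finally, $u$ defines a self-map of $Y$ which is the identity on $M^\circ$. It extends to a map $Y_\psi\to Y_{u_*\psi}$ preserving the fundamental class. This map is an isomorphism on $\pi_1$ and on cohomology with local coefficients annihilated by $n$. By obstruction theory it induces an equivalence between the spaces of maps to $X$.
\qed

For every $n\geq2$ there is an integral $4\times4$ matrix $u$ with
\begin{equation}
\label{four}
uu^T=(n-1)\cdot1,
\end{equation}
namely multiplication by an integral quaternion of norm $n-1$. Applying Lemma~\ref{moves} to this $u$ and to $\psi=\sum_{i=1}^4e_i\otimes e_i$, we get
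\begin{equation}
\label{cp}
Z(M\#4\,\CP)=Z(M\#4\,\ol{\CP}).
\end{equation}

Now let $h\colon M'\to M$ be a 2-connected degree one normal map. Its kernel $K\subset\pi_2M'$ is stably free and carries a non-singular quadratic form, which represents the surgery obstruction $\theta\in L_4^h(\Z\pi)$ \cite{Wa1}.

\begin{lemma}
\label{hyp}
The image of $\theta$ in $L^h_4((\Z/p^k)[\pi])$ is zero for every prime power $p^k$.
\end{lemma}
\pf Let $p=2$. By \cite[Prop.~3.6]{Da}, $\theta$ lies in the image of a homomorphism
$$I_0+\kappa_2\colon\Z\oplus H_2(\pi;\Z/2)\to L_4^h(\Z\pi),$$
which is natural in $\pi$. For a Sylow 2-subgroup $S$, the map $H_2(S;\Z/2)\to H_2(\pi;\Z/2)$ is onto. So $\theta$ is induced from some $\theta_S\in L_4^h(\Z S)$. The augmentation $(\Z/2^k)[S]\to\mathbb F_2$ has nilpotent kernel, so it induces an isomorphism on quadratic $L^h$-groups \cite{Wa2}. The image of $\theta_S$ in $L_4^h(\mathbb F_2)$ comes from $L_4(\Z)$. It is zero, because the generator $E_8$ has Arf invariant zero. So $\theta_S$ vanishes modulo $2^k$, and hence so does $\theta$.

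Let $p$ be odd. Then quadratic and symmetric $L$-theory of $(\Z/p^k)[\pi]$ agree. The symmetrization of $\theta$ is the difference of the symmetric signatures of $M'$ and $M$, and these are invariants of oriented bordism over $B\pi$ \cite{Ra}. Since $h$ has degree one and the kernel form is even, the two bordism classes in $\Z\oplus H_4(\pi;\Z)$ differ by a multiple of $8[\CP]$. So the symmetrization is a multiple of $8\langle1\rangle$. By (\ref{four}), with $p^k$ in place of $n$, we have $4\langle1\rangle\cong4\langle-1\rangle$ modulo $p^k$. Thus $8\langle1\rangle$ is hyperbolic.
\qed

\begin{proposition}
\label{normal}
If $\chi(M')=\chi(M)+2a$, then $Z(M'[j])=Z(M[j+a])$ for all large $j$.
\end{proposition}
\pf Replace $M'$ by $M'[j]$. For large $j$ the kernel $K$ is free of rank $r=2(j+a)$. By Lemma~\ref{hyp} and the Chinese remainder theorem, its quadratic form is then hyperbolic modulo $n$.

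We first show that $M'\simeq Y_\psi$ for some $\psi$. Deform $h$ so that it is a diffeomorphism over a disc, and let $h^\circ\colon M'^\circ\to M^\circ$ be the map of the complements. It is an isomorphism on $H_3$ of the universal covers, since these groups are generated by the boundary spheres, with their sum as the only relation. So the homotopy fibre of $h^\circ$ is simply connected with $\pi_2=K$. There is a section over the boundary. The primary obstruction to extending it lies in $H^3(M^\circ,\partial M^\circ;K)=H_1(\pi;K)=0$. As $M^\circ$ is a 3-complex up to homotopy, $h^\circ$ has a homotopy section $c$.

We can alter $c$ by any element of $H^2(M;K)$. This group maps onto $\Hom_\pi(\pi_2M,K)$, because $H^3(\pi;K)=0$. So we can choose $c$ to map $\pi_2M$ onto the orthogonal complement of $K$. Together with a basis of $K$, it defines a map $Y\to M'^\circ$ which is an isomorphism on $\pi_1$ and on the homology of the universal covers. Under this equivalence $h^\circ$ becomes the collapse $Y\to M^\circ$. Hence $M'\simeq Y_\psi$ with $\psi\in\Pi$, preserving the orientation.

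Next we identify $\psi$, by an argument in the spirit of \cite{HK}. Let $\nu=\sum_{g\in\pi}g$. The element $\nu(\phi+\psi)\in\Gamma(\pi_2M\oplus K)$ is the cup product form of the universal cover of $M'$, that is, the inverse of its intersection form. The two summands are orthogonal and $\nu\phi\in\Gamma(\pi_2M)$. So $\nu\psi$ is the inverse of the intersection form on $K$.

A quadratic form over $\Z\pi$ on the dual of $K$ is given by a tensor $t\in K\otimes K$, taken modulo $I(K\otimes K)$ and modulo tensors $t'-t'^{\,T}$. Its underlying integral symmetric form is $\nu(t+t^T)$. Let $t$ represent the kernel form, carried to the dual of $K$ by its adjoint. Then $\nu\psi=\nu(t+t^T)$. Now $\pi_2M\otimes K$ is a free module and $\Gamma(K)$ is a permutation module. So $\nu$ is injective on $\Pi/I\Pi$, and
$$\psi\equiv t+t^T\pmod{I\Pi}.$$

Choose an automorphism of $K/nK$ which carries the form $t$ to the standard hyperbolic form $\sum_ie_{2i-1}\otimes e_{2i}$, and lift it to an endomorphism $u$ of $K$. Then
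$$u_*\psi\equiv\sum_i[e_{2i-1},e_{2i}]\pmod{I\Pi+n\Pi}.$$
The right-hand side defines $M[r/2]$, so Lemma~\ref{moves} finishes the proof.
\qed

\section{The profinite homotopy type}
\label{H}

We can now prove the main theorem.

\begin{theorem}
\label{main}
For closed connected oriented 4-manifolds $M$ and $N$ the following are equivalent.
\begin{enumerate}
\item $Z_{\alpha,\beta}(M)=Z_{\alpha,\beta}(N)$ for all $G$, $H$, $\alpha$, $\beta$ with $\#H\leq2$.
\item $Z_{X,\beta}(M)=Z_{X,\beta}(N)$ for all connected $\pi$-finite $X$ and all $\beta$.
\item $M$ and $N$ have the same oriented profinite homotopy type.
\item $M$ and $N$ are finitely bordant modulo $F$.
\end{enumerate}
\end{theorem}
\pf By (\ref{sum}), 2 implies 1. By Corollary~\ref{detect}, 1 implies 4.

Assume 4 and let $Z=Z_{X,\beta}$, which comes from a stable TQFT. Apply Lemma~\ref{reduce} to the subgroups given by Proposition~\ref{deep}. We get $M_1$ and $N_1$ with finite fundamental groups and equal Euler characteristics, and with exact $(Q,z)$-structures whose classes differ by an element of $F(Q,z)$. By Proposition~\ref{deep} and (\ref{cancel}), it is enough to show that $Z(M_1[j])=Z(N_1[j])$ for large $j$.

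If $z\neq1$, this follows from (K2) and Proposition~\ref{normal}. If $z=1$, we may assume by symmetry that $[N_1]=[M_1]+8m[\CP]$ with $m\geq0$. By (K1), for large $j$,
$$N_1[j+4m]\cong M_1[j]\,\#\,8m\,\CP,\qquad M_1[j+4m]\cong M_1[j]\,\#\,4m\,\CP\,\#\,4m\,\ol{\CP}.$$
By (\ref{cp}), $Z$ takes the same value on the two right-hand sides. So 4 implies 2.

An equivalence $\widehat M\to\widehat N$ identifies the spaces of maps to $X$. Each $\beta$ comes from a class with finite cyclic coefficients, so its values correspond if the equivalence has degree one. Thus 3 implies 2.

Finally assume 2. We know already that $\chi(M)=\chi(N)$. The weights in $Z_{X,\beta}$ are positive, and $\beta$ runs over all characters of the finite group $H_4(X;\Z)$. By Fourier inversion,
\begin{equation}
\label{support}
\{f_*[M] : f\colon M\to X\}=\{g_*[N] : g\colon N\to X\}.
\end{equation}
Represent $\widehat N$ by a tower of connected $\pi$-finite spaces $X_i$, with compatible maps $g_i\colon N\to X_i$. The sets $\{f\in[M,X_i] : f_*[M]=(g_i)_*[N]\}$ form a tower of finite sets, which are non-empty by (\ref{support}). An element of their inverse limit gives a map $\phi\colon\widehat M\to\widehat N$ of degree one. Let us show that it is an equivalence.

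If the image of $\phi$ on fundamental groups lay in an open subgroup of index $d>1$, then $\phi$ would factor through the completion of a connected $d$-fold cover of $N$. Such a cover induces zero on $H^4(N;\Z/d)$, which contradicts degree one. So $\phi$ is onto on fundamental groups. By symmetry there is a surjection in the other direction too. Finitely generated profinite groups are Hopfian, so $\phi$ is an isomorphism on fundamental groups.

Let $A$ be a finite local system on $N$. For $0\neq u\in H^i(N;A)$, Poincar\'e duality gives a class $u'$, with coefficients in the dual system, such that $\langle u\cup u',[N]\rangle\neq0$. Since $\phi$ has degree one, $\phi^*u\neq0$. So $\phi^*\colon H^i(N;A)\to H^i(M;A)$ is injective. The two groups have the same order for $i=0,1$, where they depend only on the profinite fundamental group. By duality the same holds for $i=3,4$. It holds for $i=2$ because the alternating product of the orders is $(\#A)^\chi$. Hence $\phi^*$ is bijective and $\phi$ is an equivalence. So 2 implies 3.
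\qed

The state-sums with arbitrary $H$ lie between those in 1 and those in 2, so they give the same equivalence relation. The bound $\#H\leq2$ is optimal, since the sums with trivial $H$ do not distinguish any two simply connected manifolds.

\begin{corollary}
If $M[j]$ and $N[j]$ have the same oriented profinite homotopy type for some $j$, for instance if they are orientation-preserving diffeomorphic, then so do $M$ and $N$.
\end{corollary}
\pf Adding $S^2\times S^2$ does not change the sets $E_M(Q,z)$.
\qed

\begin{corollary}
\label{nonspin}
Suppose that no finite cover of $M$ is spin. Then $M$ and $N$ have the same semi-weak state-sums if and only if they have the same oriented profinite homotopy type.
\end{corollary}
\pf One direction is contained in Theorem~\ref{main}. For the other, note that the sums used for $\chi$, for $\sigma$ and for $z=1$ in Corollary~\ref{detect} have $G$ or $H$ trivial. All such sums are semi-weak \cite[Sects.~4 and 5]{Ma}. So condition 4 holds for the pairs with $z=1$.

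Let $z\neq1$. In the notation of \cite[Def.~3.1]{Ma}, take $H=\Z/2$, $\tau_{h,h'}=(-1)^{hh'}$ and $\iota^1_{h,g,g'}=(-1)^{hw(g,g')}$, with all other maps trivial. This semi-weak structure has $\alpha=0$ and $\beta=(-1)^{b\cup b+w\cup b}$. By the proof of Proposition~\ref{boson}, its state-sum is a positive multiple of the number of $(Q,z)$-structures. The manifold $M$ has none, since otherwise the cover defined by $\ker\bar\rho$ would be spin. Hence $N$ has none either, and condition 4 holds for all pairs.
\qed

\section{Postnikov systems}
\label{P}

Conjecture~5.1 of \cite{Ma} asserts that the equivalence classes of semi-weak structures correspond bijectively to the pairs of Postnikov invariants $(\alpha,\beta)$. We show that this correspondence is not onto, and that the missing pairs give new invariants.

Let $T_0$ be the 3-torus with an open ball removed. Put
$$M_0=\partial(T_0\times D^2)=(T_0\times S^1)\cup(S^2\times D^2).$$
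Let $M_1$ be obtained by gluing the same two pieces with the Gluck twist of $S^2\times S^1$. These are the spin and the twisted spin of the 3-torus, studied by Plotnick~\cite{Pl}.

\begin{theorem}
\label{conj}
All semi-weak state-sums agree on $M_0$ and $M_1$, but some $Z_{\alpha,\beta}$ with $\#H=2$ does not. Hence Conjecture~5.1 of {\rm\cite{Ma}} is false.
\end{theorem}
\pf Take a semi-weak structure, with 0-associator $\alpha^0$ and tensorator $\tau$. The restriction of its class $\beta$ to the fibre $K(H,2)$ corresponds to the quadratic form $q(h)=\tau_{h,h}$, whose bilinear form is $\tau_{h,h'}\tau_{h',h}$; see \cite[Sect.~5]{Ma} and \cite{EM}.

Consider the relation $(\rightarrow\otimes\bullet\otimes\bullet\otimes\bullet)$ of \cite[Def.~3.1]{Ma}. Take its first object, which is suppressed in the notation, to be the unit. Then each composite of 1-morphisms in it has at most two non-trivial factors, so the hidden 1-associators are trivial by normalization. The relation becomes
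$$\tau_{h,\,\alpha^0(g_2,g_3,g_4)}=\iota^1_{h,g_2,g_3}\,\iota^1_{h,g_2g_3,g_4}\,\bigl(\iota^1_{h,g_3,g_4}\,\iota^1_{h,g_2,g_3g_4}\bigr)^{-1}.$$
So for each $h$ the left-hand side is a coboundary on $G$. Let $c=\sum_in_ic_i$ be an integral 3-cycle of $G$, where the $c_i$ are simplices, and put $a_i=\alpha^0(c_i)$. Then $\prod_j\tau_{h,a_j}^{n_j}=1$ for every $h$, and therefore
\begin{equation}
\label{constraint}
q(\langle\alpha^0,c\rangle)=\prod_{i,j}\tau_{a_i,a_j}^{n_in_j}=1.
\end{equation}

Both $M_0$ and $M_1$ are obtained by attaching a 4-cell to $Y=(T_0\times S^1)\cup e^2$. The attaching maps differ by a multiple of the composite of the Hopf map with the sphere $S=\partial T_0$. Since $W(\alpha^0)$ is a 2-type, restriction to $Y$ identifies both spaces of maps to $W(\alpha^0)$ with $\Map(Y,W(\alpha^0))$. For $f\colon Y\to W(\alpha^0)$, the values of $\beta$ on the two fundamental classes differ by a power of $q(f_*S)$. Now $f_*S\in H$ is the obstruction to extending $f$ from $T_0$ to the 3-torus. So it equals $\pm\langle\alpha^0,c\rangle$, where $c$ is the image in $H_3(G;\Z)$ of the fundamental class of the 3-torus. By (\ref{constraint}) the two state-sums agree term by term.

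Every structure on $M_0$ extends over $T_0\times D^2$, so $E_{M_0}(Q,z)\subset\{0\}$ for all pairs. Take $G=(\Z/4)^3$ and $Q=G\times\langle z\rangle$ with $z\neq1$. The manifold $M_1$ is obtained from $T^3\times S^1$ by surgery on the last circle, with the twisted framing. So it has a surjective structure which is bordant to $T^3\times S^1$, with the non-bounding spin structure on $S^1$ and the standard map $T^3\to BG$. This class lies in $F_3$ and is represented by $[T^3]\in H_3(G;\Z/2)$.

The only differential into this group is $d_2\colon H_5(G;\Z)\to H_3(G;\Z/2)$. It is reduction modulo 2 followed by the dual of $Sq^2$ \cite[Thm.~3.1.3]{Te}. Let $x_1,x_2,x_3$ be the standard basis of $H^1(G;\Z/2)$. Since $x_i^2=0$, we have $Sq^2(x_1x_2x_3)=0$, whereas $\langle x_1x_2x_3,[T^3]\rangle=1$. So $[T^3]$ is not in the image of $d_2$, and the class is not in $F(Q,z)$.

By Theorem~\ref{main}, some $Z_{\alpha,\beta}$ with $\#H\leq2$ distinguishes $M_0$ from $M_1$. It is not a semi-weak state-sum, so $\#H=2$ and its Postnikov invariants come from no semi-weak structure.
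\qed

\section{Final remarks}

Theorems~\ref{tqft} and \ref{main} show that the difference between the state-sums and arbitrary semisimple TQFT's is measured exactly by the groups $F(Q,z)$. These record the signature beyond its residue modulo 8 and, for $z\neq1$, a quotient of $H_2(G;\Z/2)$. Theorem~\ref{tqft} also bounds the strength of the state-sums of spherical fusion 2-categories~\cite{DR}, whenever these come from once-extended TQFT's, since such theories are semisimple \cite{Re}.

Two questions are not settled here. For manifolds with a finite spin cover, Theorem~\ref{conj} shows that the semi-weak state-sums are strictly weaker than the full family, but we have not determined their exact strength. Also, our results say nothing about TQFT's in which $S^2\times S^2$ acts nilpotently. By (\ref{cancel}), any oriented TQFT which distinguishes two manifolds with $M[j]\cong N[j]$ must fail to be stable.

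\end{document}
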